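\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RH}{\mathcal{R}_{\H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
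\DeclareMathOperator{\dom}{dom}

\title[Parabolic Riesz transforms: a short proof]{$\L^p$ bounds for parabolic Riesz transforms with rough coefficients: A short proof and the endpoint $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baadi, Egert and Kosmala on $\L^p$ bounds, $1<p\leq 2$, for Riesz transforms of parabolic operators in divergence form with bounded measurable complex coefficients. The slowly decaying tail of the half-order time derivative is estimated in $\L^1$, whatever the value of $p$. One Calder\'on--Zygmund decomposition on ordinary parabolic cubes then gives the whole range of exponents. For real coefficients the same argument shows that the full Riesz transform is of weak type $(1,1)$, which was left open. Sharpness follows, in every spatial dimension, from an explicit self-similar solution.
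\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $\L^p$ bound for a Riesz transform says that the square root of a second-order operator controls all first-order derivatives. For the parabolic operator
\[
\H=\partial_t-\Div_x(A(x,t)\nabla_x)\quad\text{on }\R^{n+1},
\]
with bounded, measurable, elliptic and complex $A$, the first-order derivatives form the parabolic gradient $\D=(\nabla_x,D_t^{1/2})$, and the Riesz transform is
\[
\RH=\D\H^{-1/2}.
\]
Baadi, Egert and Kosmala \cite{BEK} determined, up to the endpoint, for which $p\in(1,2]$ it is bounded on $\L^p$. The purpose of this paper is to prove their theorem by a much shorter argument.

\subsection{History}

Duong and McIntosh \cite{DM} showed that weak type $(1,1)$ follows from an integral condition of H\"ormander type in which averages are replaced by an approximation of the identity adapted to the operator. Coulhon and Duong \cite{CD} verified such a condition for Riesz transforms on manifolds by means of weighted $\L^2$ estimates. Blunck and Kunstmann \cite{BK} and Hofmann and Martell \cite{HM} removed the need for kernel bounds, which led to the limited-range theory for elliptic operators in \cite{Aus,AE}. See \cite{HO} for a recent criterion in this line.

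In the parabolic case, boundedness on $\L^2$ is the Kato square root estimate. It was proved for measurable coefficients by Auscher, Egert and Nystr\"om \cite{AEN20}; see also \cite{AtEN}. Ouhabaz \cite{Ouh} obtained $\L^p$ bounds for real autonomous coefficients. The general result for $p<2$ is due to \cite{BEK}, and Baadi \cite{Baa} carried the proof over to degenerate operators. Sharpness in \cite{BEK} rests on Mooney's singular solutions \cite{Moo} in dimension $n\geq2$. Singular solutions in dimension $n=1$ have since been found by Auscher, Egert and Kosmala \cite{AEK}.

\subsection{Main ideas and contributions}

The kernel of $D_t^{1/2}$ decays like $|t|^{-3/2}$. This is too slow for criteria that sum $\L^q$ norms, $q>1$, over parabolic annuli. The remedy in \cite{BEK} consists of off-diagonal estimates on annuli stretched in time, an extrapolation theorem for that geometry, and two iterations in the exponent, one for the gradients of the resolvents and one for $\RH$.

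Our starting point is that $|t|^{-3/2}$ is integrable at infinity, and that nothing more is needed. Let $\E_\lambda\coloneqq(1+\lambda^2\H)^{-1}$. For $b$ supported in a parabolic cube $\Delta$ of radius $r$ and a suitable polynomial $P$, we prove
\begin{equation}\label{eq:intro}
\iint_{\R^{n+1}\setminus4\Delta}\bigl|\RH\bigl(b-P(\E_r)b\bigr)\bigr|\leq C|\Delta|^{1-1/p}\|b\|_p .
\end{equation}
Although the left-hand side is an $\L^1$ norm, this suffices for weak type $(p,p)$ also when $p>1$.

To obtain \eqref{eq:intro}, we never commute $D_t^{1/2}$ with a resolvent. We write a localized function as $\eta v$, where $\eta$ is an explicit decaying weight and $v$ is controlled by the energy estimate, and use the elementary inequality
\[
\|\D(\eta v)\|_1\leq C\|\eta\|_{\mathrm W^{1,2}}\bigl(\|v\|_2+\|\D v\|_2\bigr).
\]
Gradients of resolvents are thus only ever estimated through their $\L^2$ energy. The stretched annuli, their extrapolation theorem and both iterations disappear, and $p=1$ is no longer a separate case.

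\subsection{Main results and strategy}

Put $d\coloneqq n+2$ and
\[
p_-(\H)\coloneqq\inf\bigl\{p\geq1:(\E_\lambda)_{\lambda>0}\text{ is uniformly bounded on }\L^p\bigr\}.
\]

\begin{thm}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}[(1)]
\item \textbf{Range of exponents:} $1\leq p_-(\H)<2_\star=\frac{2d}{d+2}$.
\item \textbf{Sufficient condition:} $\RH$ is bounded on $\L^p(\R^{n+1})$ whenever $p_-(\H)<p\leq2$.
\item \textbf{Necessary condition:} Boundedness of $\RH$ on $\L^p(\R^{n+1})$ for some $p\in(1,2)$ implies $p\geq p_-(\H)$.
\item \textbf{Real coefficients:} For real $A$ we have $p_-(\H)=1$, and both $\nabla_x\H^{-1/2}$ and $D_t^{1/2}\H^{-1/2}$ are of weak type $(1,1)$.
\item \textbf{Sharpness:} Given $\eps>0$, some operator $\H$ of this class satisfies $p_-(\H)\geq2_\star-\eps$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{BEK} with two additions. The bound for $D_t^{1/2}\H^{-1/2}$ in (4) answers the first question in \cite[Section 10]{BEK} and is, to our knowledge, new. Part (5) includes $n=1$, as was to be expected after \cite{AEK}.

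Apart from classical harmonic analysis and operator theory, we quote two results, both of which are also inputs to \cite{BEK}: the $\L^2$ theory (Theorem~\ref{thm:L2}) and, for (4) only, Aronson's Gaussian bound (Theorem~\ref{thm:Aronson}). No result of \cite{BEK} is used without proof.

\textbf{Resolvent bounds:} Sections~\ref{S2} and~\ref{S3} contain standard weighted estimates for the resolvents and the proof of (1).

\textbf{Riesz transform bounds:} The main step \eqref{eq:intro} is carried out in Section~\ref{S4}. Parts (2) and (3) follow in Section~\ref{S5}, and part (4) in Section~\ref{S6}.

\textbf{Sharpness:} In Section~\ref{S7} we write down a slowly decaying solution in one space dimension and take tensor products. This replaces Mooney's construction.

\subsection{Notation}

\begin{itemize}[$\blacklozenge$]
\item We set $1/p^\star=1/p-1/d$, $1/[p,q]_\theta=(1-\theta)/p+\theta/q$ and $\gamma_{p,q}=d/p-d/q$.
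\item A parabolic cube of radius $r$ is a translate $\Delta=Q\times I$ of $[-r,r)^n\times[-r^2,r^2)$, and $c\Delta$ is the concentric one of radius $cr$. The uncentered maximal operator over parabolic cubes is $\M$. Distances are Euclidean.
\item Function spaces are taken over $\R^{n+1}$. Bounds on $\L^p$ for operators defined on $\L^2$ are meant on $\L^p\cap\L^2$.
\item We write $X\lesssim Y$ if $X\leq CY$, with $C$ independent of the functions, cubes, weights and scales involved.
\end{itemize}

\section{The parabolic operator \texorpdfstring{$\H$}{H} and its \texorpdfstring{$\L^2$}{L2} theory}\label{S2}

\subsection{Parabolic energy space}

Let $(\xi,\tau)$ be the Fourier variables, and let $D_t^{1/2}$ and $H_t$ be the multipliers with symbols $|\tau|^{1/2}$ and $\ii\operatorname{sgn}\tau$. The energy space $\EE$ consists of all $u\in\L^2$ with $\D u\in\L^2$, normed by $\|u\|_\EE^2=\|u\|_2^2+\|\D u\|_2^2$. Test functions are dense in $\EE$, and $\partial_t=D_t^{1/2}H_tD_t^{1/2}$ maps $\EE$ into its anti-dual $\EE^\star$.

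If $u,\partial_tu\in\L^2$, then taking Fourier transforms shows that, for an absolute constant $c_0$,
\[
D_t^{1/2}u(x,t)=c_0\int_\R\frac{u(x,t)-u(x,t+h)}{|h|^{3/2}}\dd h .
\]
Hence, for bounded Lipschitz $\eta$ and a test function $v$,
\begin{equation}\label{eq:Leibniz}
\bigl(D_t^{1/2}(\eta v)-\eta D_t^{1/2}v\bigr)(x,t)=c_0\int_\R\frac{\eta(x,t)-\eta(x,t+h)}{|h|^{3/2}}\,v(x,t+h)\dd h .
\end{equation}
The right-hand side is bounded on $\L^2$ as a function of $v$. By density, multiplication by $\eta$ is bounded on $\EE$, and both \eqref{eq:Leibniz} and the product rule $\partial_t(\eta v)=\eta\partial_tv+(\partial_t\eta)v$ in $\EE^\star$ hold for all $v\in\EE$.

\subsection{The operator and its Riesz transform}

Throughout, $A:\R^{n+1}\to\C^{n\times n}$ is measurable, and there are $M,\nu>0$ with
\[
|A(x,t)\zeta|\leq M|\zeta|,\qquad\Re\bigl(A(x,t)\zeta\cdot\overline\zeta\bigr)\geq\nu|\zeta|^2\qquad(\zeta\in\C^n).
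\]
We define $\H:\EE\to\EE^\star$ by $\langle\H u,\phi\rangle=\langle\partial_tu,\phi\rangle+\langle A\nabla_xu,\nabla_x\phi\rangle$. Kaplan's observation \cite{Kap} is that
\[
\Re\bigl\langle(1+\H)u,(1+\delta H_t)u\bigr\rangle\geq\|u\|_2^2+\delta\|D_t^{1/2}u\|_2^2+(\nu-\delta M)\|\nabla_xu\|_2^2 .
\]
Take $\delta=\nu/(2M)$. By the Lax--Milgram lemma, $1+\H:\EE\to\EE^\star$ is invertible, with a bound that depends only on $M$ and $\nu$.

\begin{thm}[{\cite[Theorem 2.6]{AEN20}, \cite[Theorem 1.1]{AtEN}}]\label{thm:L2}
The part of $\H$ in $\L^2$ is injective and $m$-accretive. Its square root has domain $\EE$, and $\|\D u\|_2\lesssim\|\H^{1/2}u\|_2\lesssim\|\D u\|_2$ for $u\in\EE$.
\end{thm}

By time reversal the same is true of $\H^\star$. The Riesz transform $\RH$ is the bounded extension to $\L^2$ of the densely defined map $\H^{1/2}u\mapsto\D u$. From the functional calculus we need little beyond Balakrishnan's formula \cite[Section 3.1]{Haa}: for $k\geq1$ there is $c_k>0$ such that
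\begin{equation}\label{eq:Bal}
\H^{1/2}g=c_k\int_0^\infty\E_\lambda^k\H g\dd\lambda\qquad(g\in\dom\H),
\end{equation}
with absolute convergence in $\L^2$.

A change of variables $(x,t)\mapsto(x_0+\lambda x,t_0+\lambda^2t)$ turns $\lambda^2\H$ into an operator of the same class with the same $M$ and $\nu$. It also intertwines the two Riesz transforms. All our hypotheses are invariant under these changes, so we may normalize one scale and one center. We call this \emph{scaling}.

\subsection{Resolvent estimates with weights}

Let $\W(\eps,\lambda)$ be the set of Lipschitz functions $\rho:\R^{n+1}\to[0,\infty)$ with
\[
\lambda|\nabla_x\rho|\leq\eps\quad\text{and}\quad\lambda^2|\partial_t\rho|\leq\eps\quad\text{a.e.}
\]
This set grows as $\lambda$ decreases. The next lemma is Davies' perturbation argument \cite{Dav}. Note that the weight stands inside $\D$.

\begin{lem}\label{lem:Davies}
There is $\eps_0\in(0,1)$ with the following property. If $\rho\in\W(\eps_0,\lambda)$ and $\e^\rho f\in\L^2$, then $\e^\rho\E_\lambda f\in\EE$ and
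\[
\|\e^\rho\E_\lambda f\|_2+\lambda\|\D(\e^\rho\E_\lambda f)\|_2\lesssim\|\e^\rho f\|_2 .
\]
Both $\eps_0$ and the implicit constant depend only on $M$ and $\nu$.
\end{lem}

\begin{proof}
By scaling, let $\lambda=1$. Define $\H_\rho:\EE\to\EE^\star$ by
\[
\langle\H_\rho v,\phi\rangle=\langle\partial_tv-v\partial_t\rho,\phi\rangle+\bigl\langle A(\nabla_xv-v\nabla_x\rho),\nabla_x\phi+\phi\nabla_x\rho\bigr\rangle .
\]
Then $\|\H_\rho-\H\|_{\EE\to\EE^\star}\lesssim\eps_0$. For small $\eps_0$, a Neumann series yields $v\in\EE$ with $(1+\H_\rho)v=\e^\rho f$ and $\|v\|_\EE\lesssim\|\e^\rho f\|_2$. Since $\e^{-\rho}$ is bounded and Lipschitz, $u\coloneqq\e^{-\rho}v$ belongs to $\EE$. Testing with $\phi=\e^{-\rho}\psi$, $\psi\in\EE$, gives $(1+\H)u=f$. Thus $v=\e^\rho\E_1f$.
\end{proof}

\section{The critical number}\label{S3}

For $p\leq q$, we call a family $(T_\lambda)_{\lambda>0}$ \emph{$\L^p-\L^q$ bounded} if $\|T_\lambda f\|_q\lesssim\lambda^{-\gamma_{p,q}}\|f\|_p$. This notion is compatible with composition and with Riesz--Thorin interpolation. In particular, $(\E_\lambda)$ is $\L^p$ bounded for all $p\in(p_-(\H),2]$. Lemma~\ref{lem:tool} and Proposition~\ref{prop:W} below are weighted forms of well-known arguments; compare \cite[Chapter 4]{AE}.

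\begin{lem}\label{lem:tool}
Suppose that $(\E_\lambda^m)$ is $\L^p-\L^q$ bounded, where $1\leq p\leq q\leq2$ and $m\geq1$.
\begin{enumerate}[(i)]
\item Let $\theta\in(0,1)$, $r=[p,2]_\theta$ and $s=[q,2]_\theta$. For $\rho\in\W(\theta\eps_0,\lambda)$ and $f\in\L^2$ with bounded support,
\[
\|\e^\rho\E_\lambda^mf\|_s\lesssim\lambda^{-\gamma_{r,s}}\|\e^\rho f\|_r .
\]
\item If $m=1$, then $p_-(\H)\leq p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lemma~\ref{lem:Davies} gives $\|\e^{\rho/\theta}\E_\lambda^mf\|_2\lesssim\|\e^{\rho/\theta}f\|_2$. Interpolate this with the hypothesis, by applying Stein's theorem \cite{Ste} to the family $\e^{z\rho/\theta}\E_\lambda^m\e^{-z\rho/\theta}$, $0\leq\Re z\leq1$.

(ii) By scaling, let $\lambda=1$. Put $U_k=k+[0,1)^{n+1}$ for $k\in\mathbb Z^{n+1}$. H\"older's inequality and (i) with $\rho=\theta\eps_0\dist(\cdot,U_k)$ give
\[
\|\one_{U_j}\E_1\one_{U_k}f\|_r\leq\|\one_{U_j}\E_1\one_{U_k}f\|_s\lesssim\e^{-\theta\eps_0|j-k|}\|\one_{U_k}f\|_r .
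\]
By Young's inequality on $\mathbb Z^{n+1}$, the operator $\E_1$ is bounded on $\L^r$. Hence $p_-(\H)\leq r$, and we let $\theta\to0$.
\end{proof}

For the upper bound on $p_-(\H)$ we compare $\H$ with the heat operator, following Meyers \cite{Mey}.

\begin{prop}\label{prop:Meyers}
There is $q_0\in(2_\star,2)$, depending only on $n,M,\nu$, such that $(\E_\lambda)$ is $\L^p-\L^q$ bounded whenever $q_0\leq q\leq2$, $1\leq p\leq q$ and $\gamma_{p,q}<1$.
\end{prop}

\begin{proof}
By scaling, let $\lambda=1$. Put $\kappa=M^2/\nu$ and $B=1-A/\kappa$. Expanding $|B\zeta|^2$ shows that $\|B\|_\infty^2\leq1-\nu^2/M^2<1$. The operator $G=(1+\partial_t-\kappa\Delta_x)^{-1}$ is the convolution with
\[
k(x,t)=\one_{t>0}\,\e^{-t}(4\pi\kappa t)^{-n/2}\e^{-|x|^2/(4\kappa t)} .
\]
We have $k,\nabla_xk\in\L^a$ for $1\leq a<d/(d-1)$. By Young's inequality, $G$ and $\nabla_xG$ map $\L^p$ into $\L^q$, and $G\Div_x$ is bounded on $\L^q$.

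The operator $T=-\kappa\nabla_xG\Div_x$ has symbol $\kappa\,\xi\otimes\xi/(1+\ii\tau+\kappa|\xi|^2)$. It is a contraction on $\L^2$, and it is bounded on $\L^{3/2}$ by the Marcinkiewicz multiplier theorem. By interpolation we can choose $q_0\in(2_\star,2)$ so close to $2$ that $\|T\|_{q\to q}\|B\|_\infty<1$ for all $q\in[q_0,2]$.

Now let $u=\E_1f$ with $f\in\L^p\cap\L^2$. Then
\[
u=Gf-\kappa G\Div_x(B\nabla_xu),\qquad\nabla_xu=\nabla_xGf+TB\nabla_xu .
\]
So $\nabla_xu=\sum_{j\geq0}(TB)^j\nabla_xGf$ in $\L^2$. The series also converges in $\L^q$, whence $\|\nabla_xu\|_q\lesssim\|f\|_p$. The formula for $u$ now gives $\|u\|_q\lesssim\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Since $\gamma_{2_\star,q_0}<\gamma_{2_\star,2}=1$, there is $p\in(1,2_\star)$ with $\gamma_{p,q_0}<1$. Proposition~\ref{prop:Meyers} and Lemma~\ref{lem:tool} (ii) yield $p_-(\H)\leq p$.
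\end{proof}

The following property is all that we shall need to know about $\H$ below $p=2$.

\begin{defn}\label{def:W}
Let $1\leq p<2$. We say that $(\mathrm W_p)$ holds if $(\E_\lambda)$ is $\L^p$ bounded and there are $m\geq1$ and $\eps\in(0,\eps_0]$ such that
\begin{equation}\label{eq:W}
\|\e^\rho\E_\lambda^mf\|_2\lesssim\lambda^{-\gamma_{p,2}}\|\e^\rho f\|_p
\end{equation}
for all $\lambda>0$, all $\rho\in\W(\eps,\lambda)$ and all $f\in\L^2$ with bounded support.
\end{defn}

By Lemma~\ref{lem:Davies}, \eqref{eq:W} remains true if $\E_\lambda^m$ is replaced by $\Pi(\E_\lambda)$, where $\Pi$ is any fixed polynomial divisible by $z^m$. In particular, we may increase $m$.

\begin{prop}\label{prop:W}
Property $(\mathrm W_p)$ holds for every $p\in(p_-(\H),2)$.
\end{prop}

\begin{proof}
Choose $p_-(\H)<p_0<p_1<\min(p,2_\star)$ and $s\in(2_\star,2)$. The family $(\E_\lambda)$ is $\L^{p_0}$ bounded. By Proposition~\ref{prop:Meyers} it is also $\L^r-\L^2$ bounded for all $r\in[s,2]$.

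If $r\in[p_1,s)$, write $r=[p_0,s]_\theta$. By interpolation, $(\E_\lambda)$ is $\L^r-\L^{\tilde r}$ bounded with $\tilde r=[p_0,2]_\theta\leq2$. The gain $1/r-1/\tilde r=\theta(1/s-1/2)$ is bounded from below, since $r\geq p_1>p_0$. Starting from $p_1$, finitely many compositions therefore lead into $[s,2]$, and one more leads to $2$. Thus $(\E_\lambda^m)$ is $\L^{p_1}-\L^2$ bounded for some $m$, and Lemma~\ref{lem:tool} (i) gives \eqref{eq:W}.
\end{proof}

\section{Space-time decay in \texorpdfstring{$\L^1$}{L1}}\label{S4}

The non-locality of $D_t^{1/2}$ enters the proof of \eqref{eq:intro} only through the next lemma. Let $\Delta_1=[-1,1)^{n+1}$, and let $F$ be the complement of the closure of $4\Delta_1$.

\begin{lem}\label{lem:product}
Let $v\in\EE$ and let $\eta$ be bounded and Lipschitz.
\begin{enumerate}[(i)]
\item If $\eta\in\mathrm W^{1,2}(\R^{n+1})$, then $\|\D(\eta v)\|_1\lesssim\|\eta\|_{\mathrm W^{1,2}}\|v\|_\EE$.
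\item If $\eta=0$ outside $3\Delta_1$, then $\|\D(\eta v)\|_{\L^1(F)}\lesssim\|\eta v\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Cauchy--Schwarz inequality controls $\eta\D v$ and $v\nabla_x\eta$. It also bounds the $\L^1$ norm of the right-hand side of \eqref{eq:Leibniz} by
\[
c_0\|v\|_2\int_\R\min\bigl(2\|\eta\|_2,|h|\,\|\partial_t\eta\|_2\bigr)\frac{\mathrm dh}{|h|^{3/2}}\lesssim\|\eta\|_{\mathrm W^{1,2}}\|v\|_2 .
\]

(ii) On $F$ both $\eta$ and $\nabla_x(\eta v)$ vanish. For $(x,t)\in F$ we also have $\eta(x,t+h)=0$ when $|h|\leq1$. Hence \eqref{eq:Leibniz} gives
\[
|\D(\eta v)(x,t)|\leq c_0\int_{|h|\geq1}|(\eta v)(x,t+h)|\frac{\mathrm dh}{|h|^{3/2}},
\]
and we integrate over $F$.
\end{proof}

Assume $(\mathrm W_p)$ with $m$ so large that $2m>d$, and set
\begin{equation}\label{eq:poly}
P(z)\coloneqq1-(1-z^{m+1})^m,\qquad S(z)\coloneqq(z+z^2+\dots+z^{m+1})^m .
\end{equation}
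Then $P$ is divisible by $z^{m+1}$ and $S$ is divisible by $z^m$. From $1-\E_1=\H\E_1$ we get
\begin{equation}\label{eq:PS}
1-P(\E_1)=\H^mS(\E_1).
\end{equation}

\begin{prop}\label{prop:key}
Let $1\leq p<2$ and assume $(\mathrm W_p)$. If $b\in\L^2$ vanishes outside a parabolic cube $\Delta$ of radius $r$, then
\[
\bigl\|\RH\bigl(b-P(\E_r)b\bigr)\bigr\|_{\L^1(\R^{n+1}\setminus4\Delta)}\lesssim|\Delta|^{1-1/p}\|b\|_p .
\]
\end{prop}

\begin{proof}
By scaling, let $\Delta=\Delta_1$ and $\|b\|_p=1$. Put $f=b-P(\E_1)b$. By \eqref{eq:PS}, $f=\H g$ for some $g\in\dom\H$. Hence $\RH f=\D\H^{1/2}g$, and \eqref{eq:Bal} reads $\H^{1/2}g=c_{m+1}\int_0^\infty\E_\lambda^{m+1}f\dd\lambda$. Pair this identity with $\D^\star\phi\in\L^2$, where $\phi$ is a vector-valued test function in $F$ with $|\phi|\leq1$. This gives
\begin{equation}\label{eq:reduction}
\|\RH f\|_{\L^1(F)}\lesssim\int_0^\infty\|\D\E_\lambda^{m+1}f\|_{\L^1(F)}\dd\lambda .
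\end{equation}
We shall use the weight $\rho\coloneqq\eps\dist(\cdot,\Delta_1)$, which vanishes where $b\neq0$. Observe that
\[
\rho,\ \rho/\lambda\in\W(\eps,\lambda)\quad\text{if }\lambda\leq1,\qquad\rho/\lambda^2\in\W(\eps,\lambda)\quad\text{if }\lambda\geq1 .
\]

\emph{Step 1: Large scales.} Let $\lambda\geq1$. By \eqref{eq:PS} and $\lambda^2\H\E_\lambda=1-\E_\lambda$,
\[
\E_\lambda^{m+1}f=\lambda^{-2m}\E_\lambda(1-\E_\lambda)^mS(\E_1)b .
\]
From \eqref{eq:W} we have $\|\e^{\rho/\lambda^2}S(\E_1)b\|_2\leq\|\e^\rho S(\E_1)b\|_2\lesssim1$. So Lemma~\ref{lem:Davies} gives $\|\e^{\rho/\lambda^2}\E_\lambda^{m+1}f\|_\EE\lesssim\lambda^{-2m}$. Since $\|\e^{-\rho/\lambda^2}\|_{\mathrm W^{1,2}}\lesssim\lambda^{n+1}$, Lemma~\ref{lem:product} (i) yields
\[
\|\D\E_\lambda^{m+1}f\|_1\lesssim\lambda^{n+1-2m}.
\]
This is integrable over $(1,\infty)$ because $2m>n+2$.

\emph{Step 2: Small scales, the term $P(\E_1)b$.} Let $\lambda\leq1$. Write $P(z)=z\tilde P(z)$, so that
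\[
\E_\lambda^{m+1}P(\E_1)b=\E_1\E_\lambda^{m+1}\tilde P(\E_1)b .
\]
We apply \eqref{eq:W} to $\tilde P(\E_1)$, then Lemma~\ref{lem:Davies} to each factor $\E_\lambda$ and finally to $\E_1$, always with the weight $\e^\rho$. The result is $\|\e^\rho\E_\lambda^{m+1}P(\E_1)b\|_\EE\lesssim1$. Lemma~\ref{lem:product} (i) with $\eta=\e^{-\rho}$ gives
\[
\|\D\E_\lambda^{m+1}P(\E_1)b\|_1\lesssim1 .
\]

\emph{Step 3: Small scales, the term $b$.} Let $\lambda\leq1$ and $u=\E_\lambda^{m+1}b$. Fix a Lipschitz function $0\leq\chi\leq1$ that equals $1$ on $2\Delta_1$ and vanishes outside $3\Delta_1$. Lemma~\ref{lem:product} (ii) and the $\L^p$ bound for the resolvents give
\[
\|\D(\chi u)\|_{\L^1(F)}\lesssim\|\chi u\|_1\lesssim\|u\|_p\lesssim1 .
\]
The remainder is $(1-\chi)u=\eta v$ with $\eta=(1-\chi)\e^{-\rho/\lambda}$ and $v=\e^{\rho/\lambda}u$. By \eqref{eq:W} and Lemma~\ref{lem:Davies}, $\|v\|_\EE\lesssim\lambda^{-1-\gamma_{p,2}}$. Outside $2\Delta_1$ we have $\rho\geq\eps$, and thus $\e^{-\rho/\lambda}\leq\e^{-\eps/(2\lambda)}\e^{-\rho/2}$. It follows that $\|\eta\|_{\mathrm W^{1,2}}\lesssim\lambda^{-1}\e^{-\eps/(2\lambda)}$. Lemma~\ref{lem:product} (i) now gives
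\[
\|\D((1-\chi)u)\|_1\lesssim\lambda^{-2-\gamma_{p,2}}\e^{-\eps/(2\lambda)}\lesssim1 .
\]

By Steps 2 and 3, the integrand in \eqref{eq:reduction} is bounded on $(0,1]$. Together with Step 1 this proves the claim.
\end{proof}

\section{Boundedness of the parabolic Riesz transform}\label{S5}

\subsection{Sufficient condition}

The next argument is standard. We treat the bad part as in \cite{DM}, and the smoothed bad part by the duality argument of \cite{BK,HM}.

\begin{thm}\label{thm:weak}
Let $1\leq p<2$. If $(\mathrm W_p)$ holds, then $\RH$ is of weak type $(p,p)$.
\end{thm}

\begin{proof}
Let $f\in\L^p\cap\L^2$ and $\alpha>0$. Let $\Delta_j=Q_j\times I_j$, of radii $r_j$, be the maximal dyadic parabolic cubes on which the mean of $|f|^p$ exceeds $\alpha^p$. With $b_j=\one_{\Delta_j}f$ and $g=f-\sum_jb_j$, we have
\[
|g|\leq\min(\alpha,|f|),\qquad\|b_j\|_p\lesssim\alpha|\Delta_j|^{1/p},\qquad\sum_j|\Delta_j|\leq\alpha^{-p}\|f\|_p^p .
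\]
Put $a_j=P(\E_{r_j})b_j$, with $P$ as in \eqref{eq:poly}.

\emph{Step 1: Summing the $a_j$.} The function
\[
\rho_j(x,t)=\eps\dist(x,Q_j)/r_j+\eps\dist(t,I_j)/r_j^2
\]
belongs to $\W(\eps,r_j)$ and vanishes on $\Delta_j$. So \eqref{eq:W} gives $\|\e^{\rho_j}a_j\|_2\lesssim\alpha|\Delta_j|^{1/2}$. Let $\phi\in\L^2$. Since $\rho_j\geq\eps(2^k-1)$ outside $2^k\Delta_j$, we have $\|\e^{-\rho_j}\phi\|_2^2\lesssim|\Delta_j|\inf_{\Delta_j}\M(|\phi|^2)$. Therefore
\[
|\langle a_j,\phi\rangle|\lesssim\alpha\iint_{\Delta_j}\M(|\phi|^2)^{1/2}.
\]
The weak type $(1,1)$ of $\M$ implies Kolmogorov's inequality $\iint_U\M(|\phi|^2)^{1/2}\lesssim|U|^{1/2}\|\phi\|_2$ for measurable $U$. As the cubes are disjoint, we conclude that
\[
\Bigl\|\sum_{j\in J}a_j\Bigr\|_2^2\lesssim\alpha^2\sum_{j\in J}|\Delta_j|
\]
for every finite set $J$. Hence $\sum_ja_j$ converges in $\L^2$, and $\tilde g\coloneqq g+\sum_ja_j$ satisfies $\|\tilde g\|_2^2\lesssim\alpha^{2-p}\|f\|_p^p$.

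\emph{Step 2: The level set.} We have $f=\tilde g+\sum_j(b_j-a_j)$ in $\L^2$. Thus $|\RH f|\leq|\RH\tilde g|+\sum_j|\RH(b_j-a_j)|$ almost everywhere. Chebyshev's inequality, in $\L^2$ for the first term and in $\L^1$ for the sum, gives
\[
|\{|\RH f|>2\alpha\}|\leq\frac{\|\RH\tilde g\|_2^2}{\alpha^2}+\sum_j|4\Delta_j|+\frac1\alpha\sum_j\|\RH(b_j-a_j)\|_{\L^1(\R^{n+1}\setminus4\Delta_j)} .
\]
By Proposition~\ref{prop:key}, the $j$th norm in the last sum is $\lesssim\alpha|\Delta_j|$. So all three terms are $\lesssim\alpha^{-p}\|f\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
By Proposition~\ref{prop:W} and Theorem~\ref{thm:weak}, $\RH$ is of weak type $(p,p)$ for every $p\in(p_-(\H),2)$. It is also bounded on $\L^2$. The Marcinkiewicz interpolation theorem completes the proof.
\end{proof}

\subsection{Necessary condition}

Here we follow the idea of \cite[Section 7]{BEK}, with a single step in place of an induction. We use the classical parabolic Sobolev inequality
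\begin{equation}\label{eq:Sobolev}
\|u\|_{q^\star}\lesssim\|\D u\|_q\qquad(u\in\EE,\ 1<q<d),
\end{equation}
whose proof is recalled in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
Suppose that $\RH$ is bounded on $\L^p$ with $1<p<p_-(\H)$. Choose $q\in(p,p_-(\H))$ with $q^\star>p_-(\H)$. By part (1), $q<2_\star$ and so $q^\star<2$. Then $\RH$ is bounded on $\L^q$ by interpolation, and $(\E_\lambda)$ is $\L^{q^\star}$ bounded.

Let $f\in\L^q\cap\L^2\subseteq\L^{2_\star}$. By \eqref{eq:Sobolev} and Theorem~\ref{thm:L2} for $\H^\star$,
\[
|\langle f,w\rangle|\leq\|f\|_{2_\star}\|w\|_{2^\star}\lesssim\|f\|_{2_\star}\|(\H^\star)^{1/2}w\|_2\qquad(w\in\EE).
\]
Hence there is $u\in\L^2$ with $\langle f,w\rangle=\langle u,(\H^\star)^{1/2}w\rangle$ for all $w\in\EE$. This means that $u\in\EE$ and $\H^{1/2}u=f$. Consequently $\|u\|_{q^\star}\lesssim\|\RH f\|_q\lesssim\|f\|_q$.

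By \eqref{eq:Bal},
\[
\E_1f=\H^{1/2}\E_1u=c_1\int_0^\infty\E_\mu\H\E_1u\dd\mu .
\]
The operator $\E_\mu\H\E_1=\E_\mu(1-\E_1)=\mu^{-2}(1-\E_\mu)\E_1$ has norm $\lesssim\min(1,\mu^{-2})$ on $\L^{q^\star}$. Thus $\|\E_1f\|_{q^\star}\lesssim\|f\|_q$. By scaling, $(\E_\lambda)$ is $\L^q-\L^{q^\star}$ bounded. Lemma~\ref{lem:tool} (ii) gives $p_-(\H)\leq q$, a contradiction.
\end{proof}

\section{Real-valued coefficients and the endpoint \texorpdfstring{$p=1$}{p=1}}\label{S6}

We use the Gaussian upper bound for the fundamental solution in the following form.

\begin{thm}[{\cite{Aro}; see \cite[Lemma 4.3]{AEN18}}]\label{thm:Aronson}
Let $A$ be real. There are $C,c>0$, depending only on $n,M,\nu$, such that $|\E_1f|\leq K*|f|$ for $f\in\L^2$, where
\[
K(x,t)=C\one_{t>0}\,t^{-n/2}\e^{-t}\e^{-c|x|^2/t}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} (4)]
Since $K\in\L^1$, scaling shows that $(\E_\lambda)$ is $\L^1$ bounded. So $p_-(\H)=1$.

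Let $\rho\in\W(\eps,1)$. Then $\e^\rho|\E_1f|\leq\tilde K*(\e^\rho|f|)$ with $\tilde K=\e^{\eps(|x|+|t|)}K$. For small $\eps$, the inequality $\eps|x|\leq\frac{c|x|^2}{2t}+\frac{\eps^2t}{2c}$ gives
\[
\tilde K(x,t)\leq C\one_{t>0}\,t^{-n/2}\e^{-t/2}\e^{-c|x|^2/(2t)} .
\]
Hence $\tilde K\in\L^a$ whenever $0\leq1-1/a<2/d$. Take $1-1/a=1/(2d)$ and apply Young's inequality $d$ times to get $\|\e^\rho\E_1^df\|_2\lesssim\|\e^\rho f\|_1$. By scaling, $(\mathrm W_1)$ holds. Theorem~\ref{thm:weak} shows that the full transform $\RH$ is of weak type $(1,1)$.
\end{proof}

\section{Sharpness in every spatial dimension}\label{S7}

As in \cite{Moo}, we use a self-similar solution with a complex exponent. As in \cite{AEK}, we prescribe a complex path for a quotient formed from the profile and then solve for the coefficient. The solutions in those papers blow up in finite time. Ours lives on $t>0$ and has a Gaussian profile, so that it can be inserted directly into the resolvent equation.

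\begin{lem}\label{lem:profile}
Let $\delta>0$. There are $\sigma\in\C$ with $\Re\sigma=\frac12+\delta$, a bounded smooth function $a:\R\to\C$ with $\inf\Re a>0$, and a Schwartz function $w\neq0$ on $\R$ such that
\begin{equation}\label{eq:profile}
(aw')'=-\tfrac12(\sigma w+yw').
\end{equation}
\end{lem}

\begin{proof}
Choose smooth functions $\alpha,\beta:\R\to\R$, both negative for $y<1$ and positive for $y>1$, such that
\[
\alpha'(1)=0,\qquad\alpha(y)=y/2\ \text{ and }\ \beta(y)=1/y\quad\text{for }|y|\geq2 .
\]
Put $z=\alpha-\ii\beta$ and $X=y^2/4-z^2$. Then $X(1)=1/4$, $\Im X=2\alpha\beta>0$ for $y\neq1$, and $X=\ii+y^{-2}$ for $|y|\geq2$. In particular, $X$ is bounded and has no zeros. The derivative $z'$ is bounded as well.

\emph{Step 1: The coefficient.} For $\omega>0$ put $Y=\delta+\ii\omega-z'$. Then
\[
\Re(Y\overline X)=\omega\Im X+\Re\bigl((\delta-z')\overline X\bigr).
\]
The last term is bounded and equals $\delta/4$ at $y=1$. So it exceeds $\delta/8$ in a neighborhood of $1$. Outside this neighborhood, $\Im X$ has a positive lower bound. We can therefore fix $\omega$ so large that $\Re(Y\overline X)\geq\delta/8$ on $\R$. Then $|Y|$ is bounded from above and below, and
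\[
a\coloneqq\frac X{2Y}
\]
is smooth and bounded, with $\Re a=\Re(Y\overline X)/(2|Y|^2)$ bounded from below by a positive constant.

\emph{Step 2: The profile.} Put $\sigma=\frac12+\delta+\ii\omega$ and $\zeta=z-y/2$. Since $X=-\zeta(\zeta+y)$, the function $\zeta$ has no zeros. Define
\[
V(y)\coloneqq\exp\Bigl(\int_0^y\frac{\sigma-1}{\zeta(s)}\dd s\Bigr),\qquad w\coloneqq V' .
\]
On each of the half-lines $\pm y\geq2$ we have $\zeta=-\ii/y$, so that $V$ is a multiple of $\e^{\ii(\sigma-1)y^2/2}$ there. This function has modulus $\e^{-\omega y^2/2}$. Thus $V$ and $w$ are non-zero Schwartz functions.

Differentiating $\zeta w=(\sigma-1)V$ gives $\zeta w'=(\sigma-1-\zeta')w=Yw$. Hence
\[
aw'=\frac{Xw}{2\zeta}=-\tfrac12(\zeta+y)w=-\tfrac12\bigl((\sigma-1)V+yw\bigr).
\]
One more differentiation gives \eqref{eq:profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (5)]
Take $\delta,\sigma,a,w$ as in Lemma~\ref{lem:profile}. For $t>0$ let $A(x,t)$ be the diagonal matrix with entries $a(x_j/\sqrt t)$, and for $t\leq0$ let it be the identity. This matrix is bounded and elliptic. By \eqref{eq:profile},
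\[
U(x,t)\coloneqq t^{-n\sigma/2}\prod_{j=1}^nw(x_j/\sqrt t)
\]
solves $\partial_tU=\Div_x(A\nabla_xU)$ for $t>0$. Let $\psi=\psi(t)$ be smooth, with $\psi=0$ for $t\leq1$ and $\psi=1$ for $t\geq2$. Then $u_\lambda\coloneqq\e^{-t/\lambda^2}\psi U$ is a Schwartz function on $\R^{n+1}$, and
\[
(1+\lambda^2\H)u_\lambda=\lambda^2\e^{-t/\lambda^2}\psi'U .
\]
If $(\E_\lambda)$ is $\L^p$ bounded, it follows that $\|u_\lambda\|_p\lesssim\lambda^2$. On the other hand, for $\lambda\geq2$, integration over $\lambda^2<t<2\lambda^2$ gives $\|u_\lambda\|_p\gtrsim\lambda^{d/p-n\Re\sigma}$. Letting $\lambda\to\infty$, we find $d/p\leq2+n/2+n\delta$. Therefore
\[
p_-(\H)\geq\frac{2d}{d+2+2n\delta},
\]
and the right-hand side tends to $2_\star$ as $\delta\to0$.
\end{proof}

\section{Open problems}

The argument suggests two questions that we do not settle.
\begin{enumerate}[(1.)]
\item \textbf{The critical exponent:} Suppose that $(\E_\lambda)$ is $\L^p$ bounded for $p=p_-(\H)$. Is $\RH$ of weak type $(p,p)$? By Theorem~\ref{thm:weak}, it would be enough to prove \eqref{eq:W} at this exponent.
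\item \textbf{Degenerate operators:} In the setting of \cite{Baa}, does the weak type $(1,1)$ bound proved there for the spatial gradient extend to $D_t^{1/2}\H^{-1/2}$?
\end{enumerate}

\appendix

\section{The parabolic Sobolev inequality}\label{app}

The proof of \eqref{eq:Sobolev} is the usual one; compare \cite[Appendix A]{BEK}. Let $u\in\EE$ with $\D u\in\L^q$, and put $\Lambda=|\xi|^2+\ii\tau$. Define $g\in\L^2$ by
\[
\widehat g=\Lambda^{1/2}\widehat u=\frac{-\ii\xi}{\Lambda^{1/2}}\cdot\widehat{\nabla_xu}+\frac{\ii\operatorname{sgn}(\tau)|\tau|^{1/2}}{\Lambda^{1/2}}\,\widehat{D_t^{1/2}u}.
\]
The Marcinkiewicz multiplier theorem \cite[Section 6.2]{Gra} gives $\|g\|_q\lesssim\|\D u\|_q$. For $\delta>0$, the function $(\delta+\Lambda)^{-1/2}$ is the symbol of the convolution with
\[
k_\delta(x,t)=\one_{t>0}\,\e^{-\delta t}(\pi t)^{-1/2}(4\pi t)^{-n/2}\e^{-|x|^2/(4t)} .
\]
Uniformly in $\delta$ we have $k_\delta\lesssim(|x|+|t|^{1/2})^{1-d}$, and this majorant lies in weak $\L^{d/(d-1)}$. Young's inequality for weak type spaces \cite[Section 1.4]{Gra} yields $\|k_\delta*g\|_{q^\star}\lesssim\|g\|_q$. Finally, $k_\delta*g\to u$ in $\L^2$ as $\delta\to0$ by Plancherel's theorem, and Fatou's lemma gives \eqref{eq:Sobolev}. \qed

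\end{document}
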